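\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tp}{{}^t\!}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ov}{\overline}

\title{Pfaffians and nonintersecting paths in graphs with cycles:\\
a proof by row expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

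\begin{abstract}
After recalling the expansion of a Pfaffian along its first row, we use it
to give a short proof of the formulas of Carrozza and Tanasa for
nonintersecting paths and cycles in a digraph. We start with the
Lindstr\"om--Gessel--Viennot formula for graphs with cycles, which comes from
one bordered determinant. We then free the endpoints of the paths, and finally
their starting points as well. In each case the generating function satisfies
the recursion that defines a Pfaffian. The most general formula is false as
originally printed. We prove two corrected forms of it, one with the original
Pfaffian and one with the original generating function.
\end{abstract}

\noindent\textbf{Keywords:} Pfaffians, row expansion, nonintersecting paths,
nonintersecting cycles.

\section{Introduction and motivation}

Determinants count nonintersecting paths with fixed ends in an acyclic
digraph: this is the Lindstr\"om--Gessel--Viennot (LGV) lemma \cite{Li,GV}.
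Stembridge \cite{St} showed that Pfaffians take their place when the endpoints
are free. Talaska \cite{Ta} extended the LGV lemma to digraphs with cycles,
and a proof of her formula by Grassmann integrals was given in \cite{CKT}.

Carrozza and Tanasa \cite{CT} used Grassmann integrals to extend Stembridge's
formulas to digraphs with cycles. Their final result, Theorem~6.1, allows free
starting points and free endpoints together, and contains the
others.\footnote{All statements and numbers quoted from \cite{CT} are those of
the arXiv version.} The proof they outline represents a Pfaffian as a moment
of a Gaussian measure, by Wick's theorem, and expands the integral into paths
and cycles. For free endpoints alone, Biesel \cite{Bi} later showed how to
pass from any LGV-type formula to a Pfaffian one by means of the minor
summation formula \cite{IW}. Yao and Li \cite{YL} treated free ends of both
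kinds combinatorially, for acyclic digraphs in which no path joins the two
free regions.

In this paper we prove the general formula in two steps. A bordered
determinant identifies the sums over paths and cycles with minors of the path
matrix (Theorem~\ref{thm:lgv}). A single row expansion then shows that the
required sum of minors obeys the recursion of a Pfaffian
(Lemma~\ref{lem:main}). The only facts about Pfaffians that we assume are
their definition and their first-row expansion. We need no Grassmann algebra,
Wick theorem, minor summation formula, Jacobi or Sylvester identity, or
involution on paths.

Theorem~6.1 of \cite{CT} cannot be proved literally, because its two sides
differ on a graph with two edges (Example~\ref{ex}). Its Pfaffian only counts
configurations with an even number of free ends of each kind, and counts them
with additional signs. We therefore evaluate both sides, under the original
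hypotheses. Theorem~\ref{thm:main}(a) gives the generating function of the
printed Pfaffian, and Theorem~\ref{thm:main}(b) gives a Pfaffian for the
printed generating function.

Several of the ideas we use are due to others. Treating determinants first and
sums of minors afterwards follows \cite{Bi,IW}. Reading a determinant as a sum
over cycles is classical; see \cite{Ze}, and \cite{La} for cofactors. The
identity in Lemma~\ref{lem:main} is not new. It is a form of the generalized
Wick theorem \cite{BB}, and it can also be deduced from Okada's summation
lemma \cite[Lemma~3.1]{Ok} and the Pfaffian Sylvester identity
\cite[(2.5)]{Kn}. The idea of solving a linear system for the first letter is
that of Gaudin's proof of Wick's theorem \cite{Ga} (see also \cite{PR}), and
corresponds to Gaussian integration by parts. Row expansions of the same sums,
for words of two letters, appear in \cite{Pr}. What we add is the direct
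route from this recursion to the path formulas, and the corrected statements.

\section{Pfaffians and their row expansion}

\subsection{The Pfaffian of a word}

Let $W$ be a finite ordered set, and let $X$ be a skew-symmetric matrix
indexed by $W$, over a field of characteristic zero. We use the notation of
Knuth \cite{Kn}.

\begin{definition}
The {\bf Pfaffian} of a word $\alpha=\alpha_1\ldots\alpha_{2m}$ with letters
in $W$ is
\begin{equation}\label{def}
X[\alpha]:=\pf\,(X_{\alpha_i\alpha_j})_{i,j}
=\frac{1}{2^m m!}\sum_{\sigma\in S_{2m}}\sgn(\sigma)
\prod_{i=1}^m X_{\alpha_{\sigma(2i-1)}\alpha_{\sigma(2i)}} .
\end{equation}
We set $X[\emptyset]=1$, and $X[\alpha]=0$ if $\alpha$ has odd length. A subset
of $W$ is read as the word listing its elements in increasing order.
\end{definition}

Exchanging two letters changes the sign of $X[\alpha]$. Hence $X[\alpha]=0$ if
a letter is repeated, and a block of even length can be moved within a word
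without changing the value. Grouping the terms of \eqref{def} according to the
partner of the first letter gives the {\bf row expansion}
\begin{equation}\label{row}
X[x\alpha]=\sum_k(-1)^{k-1}X_{x\alpha_k}\,X[\alpha^{(k)}],
\end{equation}
where $x\in W$ and $\alpha^{(k)}$ is $\alpha$ with its $k$-th letter deleted.
For example,
\begin{equation}\label{ones}
X[T]=1\quad\text{if $|T|$ is even and $X_{uv}=1$ for all $u<v$ in $T$,}
\end{equation}
since by induction the right-hand side of \eqref{row} is $1-1+\dots+1$.

\subsection{Minors as Pfaffians}

Let $V=\{1,\ldots,n\}$. For an $n\times n$ matrix $M$ and
$\cA,\cB\subseteq V$, let $M_{\cA\cB}$ be the submatrix with rows $\cA$ and
columns $\cB$, and let $\tp M_{\cA\cB}$ be the transpose of this submatrix.
Take
\[
W=\{1<\dots<n<\ov n<\dots<\ov 1\},
\]
so that $\ov\cB$ is the word $\ov b_s\ldots\ov b_1$ when
$\cB=\{b_1<\dots<b_s\}$. When a matrix indexed by $W$ is written in blocks, its
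rows and columns are listed as $1,\ldots,n,\ov1,\ldots,\ov n$. We then have
\begin{equation}\label{minor}
X=\begin{pmatrix}0&M\\-\tp M&0\end{pmatrix}
\quad\Longrightarrow\quad
X[\cA\,\ov\cB]=
\begin{cases}\det M_{\cA\cB}&\text{if }|\cA|=|\cB|,\\0&\text{otherwise.}\end{cases}
\end{equation}
In the first case, \eqref{row} is the expansion of the determinant along its
first row. In the second, every term of \eqref{def} has a zero factor.

To compare with the conventions of \cite{CT}, we note that if $S$ is
skew-symmetric, $|\cB|=s$ and $|\cA|+s$ is even, then
\begin{equation}\label{convert}
S=\begin{pmatrix}P&R\\-\tp R&Q\end{pmatrix}
\quad\Longrightarrow\quad
\pf\begin{pmatrix}P_{\cA\cA}&-R_{\cA\cB}\\ \tp R_{\cA\cB}&Q_{\cB\cB}\end{pmatrix}
=(-1)^{\frac{s(s+1)}2}\,S[\cA\,\ov\cB].
\end{equation}
Indeed, reversing the last $s$ letters contributes $(-1)^{s(s-1)/2}$, and
negating their rows and columns contributes $(-1)^s$.

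\section{On sums of products of Pfaffians}

All the Pfaffian formulas of this paper come from the following lemma.

\begin{lemma}\label{lem:main}
Let $X$ and $Y$ be any skew-symmetric matrices indexed by $W$, and put
\[
\Phi(\alpha):=\sum_{T\subseteq W}Y[T]\,X[T\alpha].
\]
The matrix $1-XY$ is invertible if and only if $\Phi(\emptyset)\neq0$. In that
case $S:=(1-XY)^{-1}X$ is skew-symmetric, and
$\Phi(\alpha)=\Phi(\emptyset)\,S[\alpha]$ for every word $\alpha$.
\end{lemma}

\begin{proof}
Writing out $Y[T]$ by \eqref{def} turns $\Phi$ into a sum over all words
$\tau$ of even length, those with a repeated letter contributing zero:
\[
\Phi(\alpha)=\sum_{m\ge0}\frac1{2^m m!}\sum_{\tau\in W^{2m}}
Y_{\tau_1\tau_2}\cdots Y_{\tau_{2m-1}\tau_{2m}}\,X[\tau\alpha].
\]
In the corresponding formula for $\Phi(x\alpha)$, expand
$X[\tau x\alpha]=X[x\tau\alpha]$ by \eqref{row}. The terms pairing $x$ with
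$\alpha_k$ add up to $(-1)^{k-1}X_{x\alpha_k}\Phi(\alpha^{(k)})$. Pairing $x$
with the first letter of $\tau=uv\tau'$ gives $X_{xu}Y_{uv}X[v\tau'\alpha]$
times the $Y$-factors of $\tau'$. All $2m$ positions in $\tau$ give the same
total, because the summand is unchanged when we permute the pairs
$\tau_{2i-1}\tau_{2i}$ or reverse one of them. Since
$2m/(2^m m!)=1/(2^{m-1}(m-1)!)$, these terms add up to
$\sum_v(XY)_{xv}\Phi(v\alpha)$. Therefore
\begin{equation}\label{rec}
\sum_{v\in W}(1-XY)_{xv}\,\Phi(v\alpha)
=\sum_k(-1)^{k-1}X_{x\alpha_k}\,\Phi(\alpha^{(k)})
\qquad(x\in W).
\end{equation}

Suppose that $1-XY$ is invertible. Then $\tp S=-X(1-YX)^{-1}=-S$, and the
solution of the linear system \eqref{rec} is
\[
\Phi(x\alpha)=\sum_k(-1)^{k-1}S_{x\alpha_k}\,\Phi(\alpha^{(k)}).
\]
This is the recursion \eqref{row} for $S$. Hence
$\Phi(\alpha)=\Phi(\emptyset)S[\alpha]$, by induction on the length of
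$\alpha$.

Moreover, a longest word $\alpha$ with $X[\alpha]\ne0$ has
$\Phi(\alpha)=X[\alpha]\neq0$, so $\Phi(\emptyset)\neq0$. For the converse,
let $\Gamma_{xy}=\Phi(xy)$. By \eqref{rec},
$(1-XY)\Gamma=\Phi(\emptyset)X$. If $\Phi(\emptyset)\ne0$, it follows that
$1+\Gamma Y/\Phi(\emptyset)$ is an inverse of $1-XY$.
\end{proof}

\section{The LGV formula in the presence of cycles}

Let $G$ be a finite digraph on $V$, possibly with loops and multiple edges.
Its edges carry commuting indeterminates $w_e$ as {\bf weights}, and we work
over the field $\mathbb{Q}(w_e)$. Let $A_{ij}$ be the sum of the weights of
the edges from $i$ to $j$. The {\bf path matrix} is $M:=(1-A)^{-1}$. As a
power series, $M_{ij}$ is the generating function of all paths from $i$ to
$j$, where vertices may be repeated and paths of length zero are allowed.

\begin{definition}
Let $\cA=\{a_1<\dots<a_p\}$ and $\cB=\{b_1<\dots<b_p\}$ be subsets of $V$, not
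necessarily disjoint. A {\bf flow} from $\cA$ to $\cB$ consists of paths from
$a_i$ to $b_{\sigma(i)}$, for $1\le i\le p$ and some $\sigma\in S_p$, together
with some number $k\ge0$ of cycles. All of these paths and cycles must be
self-avoiding and pairwise vertex-disjoint. The {\bf sign} of the flow is
$(-1)^k\sgn(\sigma)$, and its {\bf weight} is the product of the weights of
its edges.
\end{definition}

These are the self-avoiding flows of \cite{Ta,CT}. We write
\[
Z(\cA,\cB):=\sum_{\text{flows $F$ from $\cA$ to $\cB$}}\sgn(F)\wt(F),
\qquad D:=Z(\emptyset,\emptyset),
\]
with $Z(\cA,\cB)=0$ if $|\cA|\neq|\cB|$. Thus $D$ is the signed sum over
collections of disjoint cycles.

\begin{theorem}[{Talaska \cite[Theorem 2.5]{Ta}}]\label{thm:lgv}
We have $D=\det(1-A)\neq0$, and $Z(\cA,\cB)=D\det M_{\cA\cB}$ whenever
$|\cA|=|\cB|$.
\end{theorem}

\begin{proof}
Add vertices $z_1,\ldots,z_p$ to $G$, with edges $b_i\to z_i$ of weight $1$
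and $z_i\to a_i$ of weight $-1$. Let $U_\cA$ consist of the columns of the
$n\times n$ identity matrix indexed by $\cA$, and put
\[
N:=\begin{pmatrix}1-A&-U_\cB\\ \tp U_\cA&0\end{pmatrix}.
\]
Block elimination gives
$\det N=\det(1-A)\det(\tp U_\cA M U_\cB)=\det(1-A)\det M_{\cA\cB}$.

Now multiply out the Leibniz expansion of $\det N$. In each row, a term uses
either an edge of the enlarged graph, with its weight negated, or a diagonal
$1$. The latter is available only at the vertices of $G$. So the terms are the
collections of disjoint self-avoiding cycles that cover every $z_i$. A cycle
of length $\ell$ contributes its weight times $(-1)^{\ell-1}(-1)^{\ell}=-1$.

Deleting the $z_i$ maps these collections bijectively onto the flows from
$\cA$ to $\cB$. The cycles through the new vertices correspond to the cycles
of $\sigma$. If there are $c$ of them, their total sign, including the $p$
weights $-1$, is $(-1)^{c+p}=\sgn(\sigma)$. Hence $\det N=Z(\cA,\cB)$. The
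case $p=0$ gives $D=\det(1-A)$, which has constant term $1$.
\end{proof}

From now on $X$ is the matrix \eqref{minor} built from the path matrix, so
that $Z(\cA,\cB)=D\,X[\cA\,\ov\cB]$ for all $\cA,\cB\subseteq V$. We write
$\cA<\cI$ if every element of $\cA$ is smaller than every element of $\cI$.

\begin{proposition}\label{prop}
Let $\cA<\cI$ and $\cB<\cJ$ be subsets of $V$. Let $Y$ be a skew-symmetric
matrix indexed by $W$ whose rows and columns outside $\cI\cup\ov\cJ$ vanish,
and put
\[
Z_Y(\cA,\cB):=\sum_{\cA'\subseteq\cI,\ \cB'\subseteq\cJ}
Y[\cA'\,\ov{\cB'}]\;Z(\cA\cup\cA',\cB\cup\cB').
\]
Then $1-XY$ is invertible if and only if $Z_Y(\emptyset,\emptyset)\ne0$, and
in that case
\[
S[\cA\,\ov\cB]=\frac{Z_Y(\cA,\cB)}{Z_Y(\emptyset,\emptyset)},
\qquad S=(1-XY)^{-1}X .
\]
\end{proposition}

\begin{proof}
If $Y[T]\ne0$, then $T=\cA'\,\ov{\cB'}$ with $\cA'\subseteq\cI$ and
$\cB'\subseteq\cJ$, and $T$ has even length. So
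$X[T\cA\,\ov\cB]=X[\cA\,\cA'\,\ov{\cB'}\,\ov\cB]$. The last word is
increasing, so its Pfaffian is $Z(\cA\cup\cA',\cB\cup\cB')/D$. Hence
$Z_Y(\cA,\cB)=D\,\Phi(\cA\,\ov\cB)$, and likewise
$Z_Y(\emptyset,\emptyset)=D\,\Phi(\emptyset)$. Apply Lemma~\ref{lem:main}.
\end{proof}

It remains only to choose $Y$.

\section{Stembridge's formulas in the presence of cycles}

We first free the endpoints alone. For $\cK\subseteq V$, let $B^\cK$ be the
skew-symmetric $n\times n$ matrix with $B^\cK_{ij}=1$ for $i<j$ in $\cK$, and
with zero rows and columns outside $\cK$. Stembridge's matrix is
\[
Q^\cJ:=MB^\cJ\,\tp M,\qquad\text{that is,}\qquad
Q^\cJ_{ij}=\sum_{k<l\text{ in }\cJ}(M_{ik}M_{jl}-M_{il}M_{jk}).
\]

\begin{theorem}\label{thm:stem}
Let $\cA,\cB,\cJ\subseteq V$ with $|\cA|=r$, $|\cB|=s$, $r+s$ even and
$\cB<\cJ$. Then
\[
\pf\begin{pmatrix}Q^\cJ_{\cA\cA}&-M_{\cA\cB}\\ \tp M_{\cA\cB}&0\end{pmatrix}
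=\frac{(-1)^{\frac{s(s+1)}2}}{D}\sum_{\cB'\subseteq\cJ}Z(\cA,\cB\cup\cB').
\]
\end{theorem}

\begin{proof}
Take $\cI=\emptyset$ and
$Y=\left(\begin{smallmatrix}0&0\\0&-B^\cJ\end{smallmatrix}\right)$. The barred
letters are ordered in reverse, so $Y_{uv}=1$ for $u<v$ in $\ov\cJ$. Only sets
$\cB'$ of the even size $r-s$ contribute to the sum, and $Y[\ov{\cB'}]=1$ for
these by \eqref{ones}. Also $Z_Y(\emptyset,\emptyset)=D$. Since $YXY=0$,
\[
S=X+XYX=\begin{pmatrix}Q^\cJ&M\\-\tp M&0\end{pmatrix}.
\]
Proposition~\ref{prop} and \eqref{convert} give the result.
\end{proof}

For $s=0$ this is Theorem~5.1 of \cite{CT}. In general it is their
Theorem~5.2 with the factor $(-1)^{s(s+1)/2}$ restored. The case $r=s=1$,
$\cJ=\emptyset$ shows that this factor is needed.

\section{The general formula}

We now also allow extra paths to start anywhere in $\cI$. Throughout this
section, as in Theorem~6.1 of \cite{CT}, the sets
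$\cA,\cB,\cI,\cJ\subseteq V$ satisfy
\[
|\cA|=r,\qquad|\cB|=s,\qquad r+s\text{ even},\qquad\cA<\cI,\qquad\cB<\cJ .
\]
Define two generating functions of flows:
\begin{align*}
Z_{\rm all}(\cA,\cB)&:=\sum_{\cA'\subseteq\cI,\ \cB'\subseteq\cJ}
Z(\cA\cup\cA',\cB\cup\cB'),\\
Z_{\rm even}(\cA,\cB)&:=
\sum_{\substack{\cA'\subseteq\cI,\ \cB'\subseteq\cJ\\|\cA'|,\,|\cB'|\text{ even}}}
(-1)^{|\cA'|/2}\,Z(\cA\cup\cA',\cB\cup\cB').
\end{align*}
The matrices considered in \cite{CT} are
\begin{equation}\label{PQR}
R:=M\bigl(1+B^\cJ\,\tp M B^\cI M\bigr)^{-1},\qquad
P:=MB^\cJ\,\tp R,\qquad Q:=\tp M B^\cI R .
\end{equation}
Their theorem asserts that the Pfaffian in \eqref{maina} below equals
$Z_{\rm all}(\cA,\cB)/Z_{\rm all}(\emptyset,\emptyset)$. This fails, and not
only by a sign.

\begin{example}\label{ex}
Let $G$ have four vertices and two edges, $1\to4$ of weight $x$ and $3\to2$ of
weight $y$. Take $\cA=\{1\}$, $\cB=\{2\}$, $\cI=\{3\}$ and $\cJ=\{4\}$. Then
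$B^\cI=B^\cJ=0$ and $R=M$, so the Pfaffian is $-M_{12}=0$. However,
$Z_{\rm all}(\emptyset,\emptyset)=1$ and
$Z_{\rm all}(\cA,\cB)=Z(\{1,3\},\{2,4\})=-xy$. No path joins $\cI$ to $\cJ$,
so the example also contradicts Corollary~6.2 of \cite{CT}.
\end{example}

Let $E$ be the $n\times n$ matrix with $E_{ij}=1$ if $i\in\cI$ and $j\in\cJ$,
and $E_{ij}=0$ otherwise. The main theorem is the following.

\begin{theorem}\label{thm:main}
\textup{(a)} Suppose that the inverse in \eqref{PQR} exists. Then
$Z_{\rm even}(\emptyset,\emptyset)\ne0$ and
\begin{equation}\label{maina}
\pf\begin{pmatrix}P_{\cA\cA}&-R_{\cA\cB}\\ \tp R_{\cA\cB}&Q_{\cB\cB}\end{pmatrix}
=(-1)^{\frac{s(s+1)}2}\,
\frac{Z_{\rm even}(\cA,\cB)}{Z_{\rm even}(\emptyset,\emptyset)} .
\end{equation}
\textup{(b)} We always have $Z_{\rm all}(\emptyset,\emptyset)\neq0$. The
skew-symmetric matrix
\[
K:=\begin{pmatrix}-B^\cI&-\tp L\\L&B^\cJ\end{pmatrix},
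\qquad L:=1-A+\tp E,
\]
is invertible, and
\begin{equation}\label{mainb}
K^{-1}[\cA\,\ov\cB]
=\frac{Z_{\rm all}(\cA,\cB)}{Z_{\rm all}(\emptyset,\emptyset)} .
\end{equation}
\end{theorem}

\begin{proof}
(a) Take
$Y=\left(\begin{smallmatrix}-B^\cI&0\\0&-B^\cJ\end{smallmatrix}\right)$. This
matrix is block diagonal, so $Y[\cA'\,\ov{\cB'}]=Y[\cA']\,Y[\ov{\cB'}]$. By
\eqref{ones}, the product is $(-1)^{|\cA'|/2}$ if both sets have even size,
and $0$ otherwise. Thus $Z_Y=Z_{\rm even}$. The matrix
\[
1-XY=\begin{pmatrix}1&MB^\cJ\\-\tp MB^\cI&1\end{pmatrix}
\]
has determinant $\det(1+MB^\cJ\,\tp MB^\cI)=\det(1+B^\cJ\,\tp MB^\cI M)\ne0$.
Write
$S=\left(\begin{smallmatrix}P'&R'\\-\tp R'&Q'\end{smallmatrix}\right)$. Three
blocks of the equation $(1-XY)S=X$ read
\[
P'=MB^\cJ\,\tp R',\qquad Q'=\tp MB^\cI R',\qquad R'+MB^\cJ Q'=M .
\]
The last two give $R'=(1+MB^\cJ\,\tp MB^\cI)^{-1}M=R$, and then $P'=P$ and
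$Q'=Q$. Proposition~\ref{prop} and \eqref{convert} give \eqref{maina}.

(b) Take
$Y=\left(\begin{smallmatrix}B^\cI&E\\-\tp E&-B^\cJ\end{smallmatrix}\right)$, so
that $Y_{uv}=1$ for all $u<v$ in $\cI\cup\ov\cJ$. A nonzero term of
$Z_{\rm all}$ has $r+|\cA'|=s+|\cB'|$, so $|\cA'|+|\cB'|$ is even. Thus
$Z_Y=Z_{\rm all}$ by \eqref{ones}. The flows without edges give
$Z_{\rm all}(\emptyset,\emptyset)$ the constant term $2^{|\cI\cap\cJ|}\ne0$,
so Proposition~\ref{prop} applies. Finally,
\[
X^{-1}=\begin{pmatrix}0&-\tp(1-A)\\1-A&0\end{pmatrix},
\]
so $K=X^{-1}-Y=X^{-1}(1-XY)$. Hence $K$ is invertible and $K^{-1}=S$.
\end{proof}

When the two free regions are separated, no further inverse is needed. This
gives the corrected forms of Corollary~6.2 of \cite{CT}. For acyclic digraphs,
compare \cite{YL}, where the parities of the numbers of free ends are also
distinguished.

\begin{corollary}
Suppose that no path, not even one of length zero, goes from $\cI$ to $\cJ$.
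Put $H:=\tp MB^\cI M$ and $\widetilde M:=M-M\,\tp E M$. Then
\begin{align*}
\pf\begin{pmatrix}Q^\cJ_{\cA\cA}&-M_{\cA\cB}\\
\tp M_{\cA\cB}&H_{\cB\cB}\end{pmatrix}
&=(-1)^{\frac{s(s+1)}2}\,\frac{Z_{\rm even}(\cA,\cB)}{D},\\
\pf\begin{pmatrix}Q^\cJ_{\cA\cA}&-\widetilde M_{\cA\cB}\\
\tp\widetilde M_{\cA\cB}&-H_{\cB\cB}\end{pmatrix}
&=(-1)^{\frac{s(s+1)}2}\,\frac{Z_{\rm all}(\cA,\cB)}{D}.
\end{align*}
\end{corollary}

\begin{proof}
Here $X_{uv}=0$ for all $u,v\in\cI\cup\ov\cJ$. For both matrices $Y$ of the
previous proof, we therefore have $Z_Y(\emptyset,\emptyset)=D$ and $YXY=0$.
So $S=X+XYX$, which equals
\[
\begin{pmatrix}Q^\cJ&M\\-\tp M&H\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}Q^\cJ&\widetilde M\\-\tp\widetilde M&-H\end{pmatrix}
\]
respectively. Proposition~\ref{prop} and \eqref{convert} give both formulas.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} R. Balian and E. Br\'ezin, Nonunitary Bogoliubov transformations
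and extension of Wick's theorem, \emph{Nuovo Cimento B} 64 (1969), 37--55.

\bibitem{Bi} O. Biesel, A principle for converting Lindstr\"om-type lemmas to
Stembridge-type theorems, with applications to walks, groves, and alternating
flows, arXiv:1805.10239.

\bibitem{CKT} S. Carrozza, T. Krajewski and A. Tanasa, Using Grassmann
calculus in combinatorics: Lindstr\"om--Gessel--Viennot lemma and Schur
functions, arXiv:1604.06276.

\bibitem{CT} S. Carrozza and A. Tanasa, Pfaffians and nonintersecting paths in
graphs with cycles: Grassmann algebra methods, arXiv:1611.04889.

\bibitem{Ga} M. Gaudin, Une d\'emonstration simplifi\'ee du th\'eor\`eme de
Wick en m\'ecanique statistique, \emph{Nuclear Phys.} 15 (1960), 89--91.

\bibitem{GV} I. Gessel and G. Viennot, Binomial determinants, paths, and hook
length formulae, \emph{Adv. Math.} 58 (1985), 300--321.

\bibitem{IW} M. Ishikawa and M. Wakayama, Minor summation formula of
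Pfaffians, \emph{Linear Multilinear Algebra} 39 (1995), 285--305.

\bibitem{Kn} D. E. Knuth, Overlapping Pfaffians, \emph{Electron. J. Combin.}
3(2) (1996), R5.

\bibitem{La} P. Lalonde, A non-commutative version of Jacobi's equality on the
cofactors of a matrix, \emph{Discrete Math.} 158 (1996), 161--172.

\bibitem{Li} B. Lindstr\"om, On the vector representations of induced
matroids, \emph{Bull. London Math. Soc.} 5 (1973), 85--90.

\bibitem{Ok} S. Okada, Pfaffian formulas and Schur $Q$-function identities,
arXiv:1706.01029.

\bibitem{PR} S. Perez-Martin and L. M. Robledo, Generalized Wick's theorem for
multiquasiparticle overlaps as a limit of Gaudin's theorem, arXiv:0707.3365.

\bibitem{Pr} A. J. Prze\'zdziecki, A simple division-free algorithm for
computing Pfaffians, arXiv:2302.12081.

\bibitem{St} J. R. Stembridge, Nonintersecting paths, Pfaffians, and plane
partitions, \emph{Adv. Math.} 83 (1990), 96--131.

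\bibitem{Ta} K. Talaska, Determinants of weighted path matrices,
arXiv:1202.3128.

\bibitem{YL} Z.-J. Yao and S.-H. Li, Non-intersecting path explanation for
block Pfaffians and applications into skew-orthogonal polynomials,
arXiv:2404.00281.

\bibitem{Ze} D. Zeilberger, A combinatorial approach to matrix algebra,
\emph{Discrete Math.} 56 (1985), 61--72.

\end{thebibliography}

\end{document}
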